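\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\DeclareMathOperator{\image}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Image sets of planar functions and\\ value distributions beyond Nyberg's bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A planar function on a field of order $q=p^n$ is never a permutation. Coulter and Senger showed that it omits at least about $\sqrt q$ values, and no bound of larger order has been known. We prove that $\sqrt q$ is never the right order. If $n$ is odd, or if the function is weakly regular, as all known planar functions are, then at least $q^{2/3}/3$ values are omitted. For quadratic planar functions, a connection with Kakeya sets gives the bound $q/2^{n+1}$, which is linear in $q$ in every fixed dimension. In large characteristic we determine the whole value distribution asymptotically, for every quadratic planar function whose Jacobian matrix has corank one at some point and for every function equivalent to $x^2$. It is the distribution of the number of fixed points of a random permutation, so the limiting density of the image lies between $1/2$ and $2/3$. We also obtain a version of Nyberg's bound in odd characteristic: a bent function $\F_p^n\to\F_p^m$ within distance $O(p^{n/2})$ of a balanced function satisfies $m\le n/2+O(1)$.\\[1mm]

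\noindent\textbf{Keywords:} Planar function, bent function, image set, value distribution, Kakeya set, monodromy group.
\end{abstract}

\section{Introduction}
Let $G$ and $H$ be nontrivial finite groups, written additively. A function $F\colon G\to H$ is \textit{perfect nonlinear} if, for each $a\neq0$, the derivative $x\mapsto F(x+a)-F(x)$ takes all values equally often. Perfect nonlinear functions $\F_p^n\to\F_p^m$ are called \textit{bent}, and \textit{planar} if $m=n$. Planar functions give projective planes, commutative semifields and skew Hadamard difference sets; see~\cite{Pott}.

Although all its derivatives are balanced, a perfect nonlinear function is never balanced itself. This paper studies how close it can come. For planar functions the question is how many values must be omitted.

\subsection{Preliminaries}
For a perfect nonlinear function $F\colon G\to H$ we write
\[\lambda=|G|/|H|,\qquad N(y)=|F^{-1}(y)|,\qquad f(y)=N(y)-\lambda .\]
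The function $f$ is integer-valued, has sum zero, and satisfies $f\ge-\lambda$.

\begin{definition}
The \textit{defect} of $F$ is $\Delta(F)=\frac12\sum_{y\in H}|f(y)|$.
\end{definition}

Thus $\Delta(F)$ is the sum of the positive values of $f$. It is also the Hamming distance from $F$ to the nearest balanced function. For a planar function on $\F_p^n$ we put $q=p^n$, and then
\[\Delta(F)=q-|\image(F)| .\]

Throughout, $p$ is an odd prime and $\zeta=e^{2\pi i/p}$. The \textit{Walsh transform} of $F\colon\F_p^n\to\F_p^m$ is
$W_F(b,a)=\sum_x\zeta^{\langle b,F(x)\rangle-\langle a,x\rangle}$. For $b\ne0$ we have $W_F(b,0)=\sum_yf(y)\zeta^{\langle b,y\rangle}$, and hence
\begin{equation}\label{eq:inversion}
f(y)=p^{-m}\sum_{b\neq0}W_F(b,0)\,\zeta^{-\langle b,y\rangle}.
\end{equation}
If $F$ is bent and $b\neq0$, then by~\cite{KSW} there are $\epsilon(b,a)\in\{\pm1\}$ and $c(b,a)\in\F_p$ with
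\begin{equation}\label{eq:KSW}
W_F(b,a)=\epsilon(b,a)\,\zeta^{c(b,a)}\cdot\begin{cases}p^{n/2},&n\text{ even},\\ p^{(n-1)/2}\,\gamma,&n\text{ odd},\end{cases}
\end{equation}
where $\gamma=\sum_t\big(\frac tp\big)\zeta^t$ satisfies $\gamma^2=\pm p$. For $t\in\F_p^*$, the automorphism $\zeta\mapsto\zeta^t$ sends $W_F(b,a)$ to $W_F(tb,ta)$. Therefore
\begin{equation}\label{eq:galois}
c(tb,ta)=t\,c(b,a),\qquad \epsilon(tb,ta)=\Big(\frac tp\Big)^{n}\epsilon(b,a).
\end{equation}
We call $F$ \textit{weakly regular} if $\epsilon(b,a)$ does not depend on $a$.

Two functions are \textit{equivalent} if one arises from the other by composing with affine permutations on both sides and adding an affine map. Equivalence preserves bentness and weak regularity, but adding an affine map changes the value distribution. A function is \textit{quadratic} if its coordinates have degree at most two; linear terms are allowed. Quadratic bent functions are weakly regular. The only other known planar functions are those equivalent to the Coulter--Matthews monomials~\cite{CM}, and these are weakly regular too~\cite{HHKWX}.

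\subsection{Image sets of planar functions: the known bounds}
K\"olsch and Polujan~\cite{KP} developed the general theory of value distributions of perfect nonlinear functions. They proved that $|f(y)|\le\sqrt{|G|}\,(1-1/|H|)$ for all $y$, and called a function \textit{almost balanced} if equality occurs. Such a function has defect $\sqrt{|G|}\,(1-1/|H|)$. They showed that almost balanced bent functions $\F_p^n\to\F_p^m$ exist exactly when $n$ is even and $m\le n/2$. In characteristic two, $m\le n/2$ holds for every bent function; this is Nyberg's bound~\cite{Nyberg}. In odd characteristic $m$ can be as large as $n$, and much less is known for $m>n/2$. For $m=n$ there is the following result of Kyureghyan and Pott (lower bound) and Coulter and Senger (upper bound).

\begin{theorem}[\cite{KyP,CS1}; see also {\cite[Proposition 6.1]{KP}}]\label{thm:known}
Every planar function $F$ on $\F_q$ satisfies
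\[\frac{q+1}2\le|\image(F)|\le q-\frac{\sqrt{4q-3}-1}2 .\]
\end{theorem}

The lower bound is attained by $x^2$. Coulter and Senger suspected that the upper bound could be improved. In~\cite{CS2} they showed that it is not attained for $q>7$, and improved it by terms of lower order. Their estimates rest on the fact that $F(x)=F(x')$ has exactly $q-1$ solutions with $x\neq x'$. This fact alone cannot give more than $\Delta(F)\ge\sqrt q+O(q^{1/4})$, because one preimage of size about $\sqrt q$ can supply nearly all these solutions.

We prove the following lower bounds for the number of omitted values.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|l|l}
Planar function $F$ on $\F_p^n$ & $\Delta(F)$ is at least & \\ \hline
arbitrary & $\frac16\sqrt q\,(\ln q)^{1/5}$ & Corollary~\ref{cor:all}\\
$n$ odd, or $F$ weakly regular & $\frac13\,q^{2/3}$ & Theorems~\ref{thm:odd}, \ref{thm:wr}\\
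quadratic, $p\ge5$ & $\frac1{11}\,q^{3/4}$ & Theorem~\ref{thm:quadratic}\\
quadratic & $q/2^{n+1}$ & Theorem~\ref{thm:quadratic}\\
quadratic, Jacobian of corank one somewhere & $\big(\frac13-O_n(p^{-1/2})\big)q$ & Theorem~\ref{thm:distribution}
\end{tabular}
\end{center}
We do not obtain a bound $\Delta(F)\ge cq$ for all planar functions. In even dimension without weak regularity, our gain is only a power of $\ln q$.

Section~\ref{sec:groups} shows, for arbitrary groups, that a small defect forces one preimage of almost the largest possible size. Section~\ref{sec:walsh} excludes such a preimage in odd dimension and for weakly regular planar functions. Section~\ref{sec:even} treats all bent functions in even dimension. Section~\ref{sec:kakeya} relates quadratic planar functions to Kakeya sets, and Section~\ref{sec:monodromy} determines their value distributions in large characteristic under the corank condition. Section~\ref{sec:conclusion} lists open problems.

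\section{Bounds on the defect for arbitrary groups}\label{sec:groups}
In this section $F\colon G\to H$ is perfect nonlinear, $v=|G|$ and $\Delta=\Delta(F)$. The case $y=0$ of the next lemma is the second moment identity on which~\cite{KP} is built. We also need the other cases.

\begin{lemma}\label{lem:auto}
The sum $\sum_{z\in H}f(y+z)f(z)$ equals $v-\lambda$ if $y=0$, and $-\lambda$ otherwise.
\end{lemma}
\begin{proof}
The number of pairs $(x,a)$ with $F(x+a)-F(x)=y$ is
\[\sum_zN(y+z)N(z)=\lambda v+\sum_zf(y+z)f(z).\]
Each $a\ne0$ gives $\lambda$ pairs. The element $a=0$ gives $v$ pairs if $y=0$, and none otherwise.
\end{proof}

In particular $f\neq0$, so $\Delta\ge1$. Since $f$ is bounded below, two large preimages force a large defect.

\begin{proposition}\label{prop:two}
If $y_1\neq y_2$ and $f(y_1),f(y_2)>0$, then $f(y_1)f(y_2)<2\lambda\Delta$.
\end{proposition}
\begin{proof}
Apply Lemma~\ref{lem:auto} with $y=y_1-y_2$. A negative term of the sum has one positive factor and one factor that is at least $-\lambda$. So the negative terms add up to at least $-2\lambda\Delta$. The term with $z=y_2$ is $f(y_1)f(y_2)$, and the whole sum is negative.
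\end{proof}

\begin{theorem}\label{thm:dichotomy}
Suppose that $|H|^2\ge|G|$ and $|H|\ge3$. If $f(y)\le\alpha$ for all $y$, where $0<\alpha\le\sqrt v$, then
\[\Delta\ge\min\left\{\frac13\big(|G|\,|H|\big)^{1/3},\ \sqrt{\frac{\alpha(v-\alpha^2)}{2\lambda}}\right\}.\]
\end{theorem}
\begin{proof}
Let $s=\max f$ and $s_0=\sqrt{2\lambda\Delta}$. The function $\Phi(t)=t^2+2\lambda\Delta^2/t-\lambda\Delta$ is convex for $t>0$. The negative values of $f$ contribute at most $\lambda\Delta$ to $\sum_yf(y)^2=v-\lambda$. If $s\le s_0$, this gives
\[v-\lambda\le\lambda\Delta+s_0\Delta=\Phi(s_0).\]
Now let $s>s_0$. The positive values of $f$ other than the largest have sum $\Delta-s$, and each is below $2\lambda\Delta/s$ by Proposition~\ref{prop:two}. Hence
\[v-\lambda\le\lambda\Delta+s^2+\frac{2\lambda\Delta}s(\Delta-s)=\Phi(s)\le\max\{\Phi(s_0),\Phi(\alpha)\}.\]

If $v-\lambda\le\Phi(\alpha)$, then $v-\alpha^2\le2\lambda\Delta^2/\alpha$ because $\Delta\ge1$. This is the second bound. Otherwise $v-\lambda\le\Phi(s_0)$. Write $\Delta=\kappa\,(v^2/\lambda)^{1/3}$, and note that $v^2/\lambda=|G|\,|H|$. Since $\lambda^2\le v$ and $\lambda\le v/3$, we get $2/3\le\kappa+\sqrt2\,\kappa^{3/2}$. This forces $\kappa>1/3$.
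\end{proof}

\begin{corollary}\label{cor:threequarters}
If $|H|^2\ge3|G|$ and $f(y)\le\frac{\sqrt3}2\sqrt{|G|}$ for all $y$, then $\Delta\ge\frac13(|G|\,|H|)^{1/3}$.
\end{corollary}
\begin{proof}
We have $|H|\ge3$ because $|H|\le|G|$. With $\alpha=\frac{\sqrt3}2\sqrt v$,
\[\frac{\alpha(v-\alpha^2)}{2\lambda}=\frac{\sqrt3}{16}\Big(\frac{|H|^2}{|G|}\Big)^{1/6}\big(|G|\,|H|\big)^{2/3}\ge\frac19\big(|G|\,|H|\big)^{2/3}.\qedhere\]
\end{proof}

\section{The defect and the Walsh transform}\label{sec:walsh}
It remains to bound the largest preimage. We do this by grouping the terms of~\eqref{eq:inversion} along \textit{lines}, by which we mean one-dimensional subspaces of $\F_p^m$.

\begin{theorem}\label{thm:odd}
Let $F\colon\F_p^n\to\F_p^m$ be bent, with $n$ odd and $m>n/2$. Then $\Delta(F)\ge\frac13p^{(n+m)/3}$. In particular, every planar function in odd dimension omits at least $q^{2/3}/3$ values.
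\end{theorem}
\begin{proof}
By~\eqref{eq:KSW} and~\eqref{eq:galois}, the line spanned by $b$ contributes
\[\pm p^{(n-1)/2}\gamma\sum_{t\in\F_p^*}\Big(\frac tp\Big)\zeta^{t(c(b,0)-\langle b,y\rangle)}\in\{0,\pm p^{(n+1)/2}\}\]
to the sum in~\eqref{eq:inversion}. There are fewer than $p^m/(p-1)$ lines, so
\[|f(y)|\le\frac{\sqrt p}{p-1}\,p^{n/2}\le\frac{\sqrt3}2\,p^{n/2}.\]
Since $p^{2m-n}\ge3$, Corollary~\ref{cor:threequarters} applies.
\end{proof}

For even $n$, the sign $\epsilon(b)=\epsilon(b,0)$ is constant on the nonzero vectors of each line. Let $\theta(F)$ be the proportion of nonzero $b$ with $\epsilon(b)=-1$.

\begin{lemma}\label{lem:theta}
If $F\colon\F_p^n\to\F_p^m$ is bent and $n$ is even, then $f(y)\le\big(1-\theta(F)/2\big)p^{n/2}$ for all $y$.
\end{lemma}
\begin{proof}
The line spanned by $b$ contributes $\epsilon(b)(p-1)p^{n/2}$ or $-\epsilon(b)p^{n/2}$ to the sum in~\eqref{eq:inversion}. This is at most $(p-1)p^{n/2}$, and at most half of that if $\epsilon(b)=-1$.
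\end{proof}

\begin{theorem}\label{thm:wr}
Every weakly regular planar function on $\F_p^n$ omits at least $q^{2/3}/3$ values.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:odd} we may assume that $n$ is even. Consider the system
\[x+x'=2z,\qquad F(x)+F(x')=2F(z).\]
With $h=x-z=z-x'$ it reads $F(z+h)-F(z)=F(x'+h)-F(x')$. Planarity forces $h=0$, so there are exactly $q$ solutions. By orthogonality of characters,
\[\sum_{b,a}W_F(b,a)^2\,W_F(-2b,-2a)=q^3 .\]
The terms with $b=0$ add up to $q^3$. By~\eqref{eq:KSW} and~\eqref{eq:galois}, each remaining term equals $q^{3/2}\epsilon(b,a)$. So these signs have sum zero. They do not depend on $a$, and hence $\theta(F)=1/2$. Lemma~\ref{lem:theta} gives $f\le\frac34\sqrt q$, and Corollary~\ref{cor:threequarters} completes the proof.
\end{proof}

\section{Bent functions in even dimension}\label{sec:even}
We now drop the assumption of weak regularity. Let $U$ be a finite vector space over $\F_p$. Every $\varphi\colon U\to\mathbb C$ has an expansion $\varphi(b)=\sum_{y\in U^*}\alpha(y)\zeta^{y(b)}$, and its \textit{spectral norm} is $\|\varphi\|=\sum_y|\alpha(y)|$. This norm is submultiplicative and at least $\max|\varphi|$. It is unchanged by complex conjugation and by the substitutions $b\mapsto tb$ with $t\in\F_p^*$.

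Shpilka, Tal and Volk~\cite{STV} showed that a Boolean function of small spectral norm is constant on a large affine subspace, by finding restrictions that decrease the norm. The next lemma follows their strategy. We need a linear subspace on which the function vanishes, and a bound independent of $p$.

\begin{lemma}\label{lem:restrict}
Let $A\subseteq U$ satisfy $A\cap(-A)=\emptyset$ and $\|1_A\|\le K$. Then some linear subspace of codimension at most $16K^2$ is disjoint from $A$.
\end{lemma}
\begin{proof}
We show that if $A\ne\emptyset$, then restriction to a suitable hyperplane decreases $\|1_A\|$ by at least $1/(16K)$. The hypotheses pass to the hyperplane, and a nonempty set has norm at least $1$. So the lemma follows by iteration.

Let $\alpha(y)$ be the coefficients of $1_A$ and let $\mu=|A|/|U|$. Then $|\alpha(y)|\le\alpha(0)=\mu$ and $\sum_y|\alpha(y)|^2=\mu$. The sum $\sum_y\alpha(y)^2$ is the mean of $1_A(b)1_A(-b)$, which is $0$. So the squares of the imaginary parts of the $\alpha(y)$ add up to $\mu/2$.

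For $\xi\in\mathbb C$ put $\rho(\xi)=|\xi|-\re\xi\ge0$. The square of the imaginary part of $\xi$ is at most $2|\xi|\rho(\xi)$. Hence there is a $y$ with
\[\rho(\alpha(y))\ge\frac\mu{4K},\]
and clearly $y\neq0$.

The coefficients of the restriction of $1_A$ to $\ker y$ are the sums of $\alpha$ over the cosets of $\F_py$. On each coset, multiply $\alpha$ by a constant of modulus one so that the sum over this coset becomes real and nonnegative. Call the resulting function $\alpha'$. The restriction decreases the norm by exactly
\[\delta=\sum_z\rho(\alpha'(z)).\]
From $1_A=|1_A|^2$ we obtain
\[\alpha(y)=\sum_z\alpha(z+y)\overline{\alpha(z)}=\sum_z\alpha'(z+y)\overline{\alpha'(z)}.\]
The function $\rho$ is subadditive. Moreover, $1-\cos(s-t)\le2(1-\cos s)+2(1-\cos t)$ gives $\rho(\xi\bar\eta)\le2|\eta|\rho(\xi)+2|\xi|\rho(\eta)$. Therefore $\rho(\alpha(y))\le4\mu\delta$, and $\delta\ge1/(16K)$.
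\end{proof}

\begin{theorem}\label{thm:even}
Let $F\colon\F_p^n\to\F_p^m$ be bent, with $n$ even and $m>n/2$. Then
\[\Delta(F)\ge\tfrac15\,(m-n/2)^{1/4}\,p^{n/2}.\]
\end{theorem}
\begin{proof}
Define $\varphi(b)=p^{-n/2}\sum_yf(y)\zeta^{\langle b,y\rangle}$ on $\F_p^m$, and let $M=\|\varphi\|=2\Delta(F)p^{-n/2}$. Then $\varphi(0)=0$, and $\varphi(b)=\epsilon(b)\zeta^{c(b,0)}$ for $b\neq0$. In particular $M\ge1$.

Let $A=\{b\ne0\colon c(b,0)=1\}$. By~\eqref{eq:galois}, $A\cap(-A)=\emptyset$ and
\[p\,1_A(b)=|\varphi(b)|^2+\sum_{t\in\F_p^*}\zeta^{-2t}\varphi(tb)^2\qquad\text{for all }b.\]
So $\|1_A\|\le M^2$. By Lemma~\ref{lem:restrict}, a subspace $U$ of codimension at most $16M^4$ avoids $A$. Using~\eqref{eq:galois} again, we see that $\varphi(b)=\epsilon(b)$ for all nonzero $b\in U$.

For $y\notin U^\perp$, consider
\begin{equation}\label{eq:poisson}
\sum_{b\in U}\varphi(b)\zeta^{-\langle b,y\rangle}=p^{-n/2}\,|U|\sum_{z\in y+U^\perp}f(z).
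\end{equation}
On the left, each line orthogonal to $y$ contributes $\pm(p-1)$. Each of the other $|U|/p$ lines contributes $\pm1$. The sum is therefore odd, and so it is nonzero. Thus the support of $f$ meets all $|U|-1$ nontrivial cosets of $U^\perp$.

Since $f$ is integer-valued, its support has at most $2\Delta(F)=Mp^{n/2}$ elements. Hence $|U|\le2Mp^{n/2}$, and
\[m-n/2\le16M^4+\log_p(2M)\le17M^4 .\]
The claim follows because $2\cdot17^{1/4}<5$.
\end{proof}

Theorems~\ref{thm:odd} and~\ref{thm:even} show that $\Delta(F)\le Cp^{n/2}$ forces $m\le n/2+O_C(1)$. So Nyberg's bound holds in odd characteristic, up to an additive constant, for functions whose defect is comparable to that of almost balanced functions.

Theorem~\ref{thm:even} gives no gain when $n$ is fixed and $p$ grows. In that range we use a congruence.

\begin{proposition}\label{prop:largep}
A planar function on $\F_p^n$ with $n$ even omits at least $\frac13p^{1/3}\sqrt q$ values.
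\end{proposition}
\begin{proof}
Let $U$ be any subspace of dimension $n/2+1$. Identity~\eqref{eq:poisson} holds for all $U$ and $y$. Taking $y=0$, we see that $\sum_{b\in U}\varphi(b)$ is a multiple of $p$. The line spanned by $b$ contributes an integer congruent to $-\epsilon(b)$ modulo $p$. The number of lines of $U$ is $1$ modulo $p$. So the number $k$ of lines of $U$ with negative sign satisfies $2k\equiv1\pmod p$, and $k\ge(p+1)/2$. Averaging over $U$ gives
\[\theta(F)\ge\frac{p+1}2\cdot\frac{p-1}{p\sqrt q-1}\ge\frac{4p}{9\sqrt q}.\]
By Lemma~\ref{lem:theta}, we may take $\alpha=\sqrt q-2p/9$ in Theorem~\ref{thm:dichotomy}. Since $p\le\sqrt q$,
\[\frac{\alpha(q-\alpha^2)}2\ge\frac12\cdot\frac79\cdot\frac29\cdot\frac{16}9\,pq\ge\frac{pq}9 .\]
Both $q^{2/3}$ and $\sqrt{pq}$ are at least $p^{1/3}\sqrt q$.
\end{proof}

\begin{corollary}\label{cor:all}
Every planar function on $\F_q$ omits at least $\frac16\sqrt q\,(\ln q)^{1/5}$ values.
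\end{corollary}
\begin{proof}
For odd $n$ this follows from Theorem~\ref{thm:odd}. For even $n$, Theorem~\ref{thm:even} and Proposition~\ref{prop:largep} give
\[\frac{6\Delta(F)}{\sqrt q}\ge\max\{n^{1/4},2p^{1/3}\}\ge n^{1/5}(2p^{1/3})^{1/5}\ge(n\ln p)^{1/5}.\qedhere\]
\end{proof}

\section{Quadratic planar functions and Kakeya sets}\label{sec:kakeya}
In this section and the next, $r$ is a power of $p$, $q=r^d$, and $F\colon\F_r^d\to\F_r^d$ is a planar function whose coordinates are polynomials of degree at most two over $\F_r$. Every quadratic planar function has this form with $r=p$ and $d=n$. A larger $r$ gives stronger bounds.

Write $F=Q+L+F(0)$, where $Q$ is homogeneous of degree two and $L$ is linear. Let $B(x,a)=Q(x+a)-Q(x)-Q(a)$. Planarity says that $B(\cdot,a)$ is bijective for every nonzero $a\in\F_r^d$. In particular, $Q(a)=Q(a')$ implies $B(a+a',a-a')=0$, so $a'=\pm a$. The Jacobian matrix of $F$ at $x$ is $dF_x=B(x,\cdot)+L$, and
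\begin{equation}\label{eq:taylor}
F(x+a)=F(x)+dF_x(a)+Q(a).
\end{equation}
For $a\neq0$, let $u(a)$ be the unique point with $dF_{u(a)}(a)=0$. Then $u(ta)=u(a)$ for all $t\in\F_r^*$. By~\eqref{eq:taylor}, the ordered pairs of distinct points with equal image are exactly
\begin{equation}\label{eq:collisions}
\big(u(a)+a,\ u(a)-a\big),\quad a\neq0,\qquad\text{with common value}\quad y(a)=F(u(a))+Q(a).
\end{equation}
So the set on which $F$ fails to be injective contains a punctured affine line in every direction. Dvir~\cite{Dvir} showed that such sets are large. The following form of his result is proved by the method of multiplicities of Dvir, Kopparty, Saraf and Sudan~\cite{DKSS}, adapted to punctured lines.

\begin{lemma}\label{lem:kakeya}
Suppose that for every nonzero $a\in\F_r^d$, the set $X\subseteq\F_r^d$ contains $\{u+ta\colon t\in\F_r^*\}$ for some $u$. Then $|X|\ge(r/2)^d$.
\end{lemma}
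\begin{proof}
Let $\ell\ge1$, and suppose that $|X|\binom{2\ell+d-1}d<\binom{\ell r+d-1}d$. By linear algebra, a nonzero polynomial $P$ of degree $e<\ell r$ vanishes to order at least $2\ell$ at each point of $X$. Then $e\ge2\ell$. Let $P_e$ be its homogeneous part of degree $e$.

Take a Hasse derivative $P^{(i)}$ of order $|i|<\ell$. The polynomial $t\mapsto P^{(i)}(u+ta)$ has degree at most $e-|i|$. Counted with multiplicity, it has at least $(r-1)(2\ell-|i|)\ge\ell r-|i|$ zeros. So it is zero, and its coefficient $P_e^{(i)}(a)$ of $t^{e-|i|}$ vanishes. Hence $P_e$ vanishes to order at least $\ell$ at every $a\ne0$, and also at $0$.

By~\cite{DKSS}, the orders of vanishing of a nonzero polynomial of degree $e$ at the points of $\F_r^d$ add up to at most $er^{d-1}$. This contradicts $e<\ell r$. So the supposed inequality fails for every $\ell$, and we let $\ell\to\infty$.
\end{proof}

\begin{theorem}\label{thm:quadratic}
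A quadratic planar function on $\F_r^d$ omits at least $q/2^{d+1}$ values. If $r\ge5$, it also omits at least $q^{3/4}/11$ values.
\end{theorem}
\begin{proof}
We have $\Delta=\Delta(F)=\sum_{N(y)\ge2}(N(y)-1)$. So the set $X=\{x\colon N(F(x))\ge2\}$ has at most $2\Delta$ elements. By~\eqref{eq:collisions} and Lemma~\ref{lem:kakeya}, it has at least $q/2^d$ elements. This proves the first bound.

For the second, choose $t\in\F_r\setminus\{0,\pm1\}$. By~\eqref{eq:collisions},
\[y(ta)-y(a)=(t^2-1)\,Q(a),\]
so the pair $(y(a),y(ta))$ determines $a$ up to sign. Let $k=\lceil\sqrt2\,q^{1/4}\rceil$ and $S=\{y\colon N(y)>k\}$. Each $y$ equals $y(a)$ for exactly $N(y)(N(y)-1)$ vectors $a$. Hence $|S|\le(q-1)/k^2$, and at most $k\Delta$ vectors $a$ have $y(a)\notin S$. At most $2|S|^2\le(q-1)/2$ vectors have both $y(a)$ and $y(ta)$ in $S$. It follows that
\[q-1\le\frac{q-1}2+2k\Delta .\]
Since $q\ge5$, we have $k\le2.1\,q^{1/4}$ and $q-1\ge0.8\,q$. Thus $\Delta\ge q^{3/4}/11$.
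\end{proof}

\section{Value distributions of quadratic planar functions in large characteristic}\label{sec:monodromy}
Let $\pi_k(i)$ be the proportion of permutations of $k$ letters that have exactly $i$ fixed points. Birch and Swinnerton-Dyer~\cite{BSD} showed that value sets of generic polynomials in one variable are governed by these numbers. We prove that a simple condition at one point gives the same conclusion for a quadratic planar function. The reason is that every component $\langle b,F\rangle$ with nonzero $b\in\F_r^d$ has a nondegenerate quadratic part, and therefore only one critical point.

\begin{theorem}\label{thm:distribution}
Let $F$ be a quadratic planar function on $\F_r^d$, and let $p>2^d$. Suppose that $dF_{u_0}$ has rank $d-1$ for some $u_0\in\F_r^d$. Then there is an integer $k$ with $2\le k\le2^d$ such that, for every $i\ge0$,
\[|\{y\colon N(y)=i\}|=\big(\pi_k(i)+O_d(r^{-1/2})\big)\,q .\]
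In particular,
\[\frac{|\image(F)|}q=1-\frac1{2!}+\dots+\frac{(-1)^{k-1}}{k!}+O_d(r^{-1/2})\le\frac23+O_d(r^{-1/2}).\]
\end{theorem}
\begin{proof}
We may assume that $r$ is large in terms of $d$. We regard $F$ as a morphism of affine $d$-space over $\K=\overline{\F}_r$. The polynomial $J(x)=\det dF_x$ has leading form $\det B(x,\cdot)\ne0$. So $F$ is dominant and generically \'etale, and its degree is at most $2^d$ by B\'ezout's theorem. We use the Lang--Weil estimate~\cite{LW}: a geometrically irreducible variety over $\F_r$ of dimension $e$ has $r^e+O(r^{e-1/2})$ rational points. In all our applications the implied constant depends only on $d$.

\medskip\noindent\emph{Step 1: the critical hypersurface.}
Let $a_0\in\F_r^d$ span the kernel of $dF_{u_0}$, and let $b_0\in\F_r^d$ span the orthogonal complement of its image. The derivative of $J$ at $u_0$ is a nonzero multiple of $x\mapsto\langle b_0,B(x,a_0)\rangle$, which is nonzero by planarity. So $u_0$ lies on a unique irreducible component $C$ of $\{J=0\}$. This component is defined over $\F_r$, and $J$ vanishes to order one along it.

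For general $u\in C$, the image of $dF_u$ is a hyperplane $b(u)^\perp$, and
\begin{equation}\label{eq:nondeg}
\text{the bilinear form }\langle b(u),B(\cdot,\cdot)\rangle\text{ is nondegenerate.}
\end{equation}
Indeed, these are open conditions, and they hold at $u_0$.

\medskip\noindent\emph{Step 2: the closure $\Sigma$ of $F(C)$ is a hypersurface.}
Otherwise $\Sigma$ has $O_d(r^{d-2})$ rational points, whereas $C$ has about $r^{d-1}$. By the Cauchy--Schwarz inequality, at least $\kappa r^d$ pairs of distinct rational points of $C$ then have equal image, where $\kappa>0$ depends only on $d$. By~\eqref{eq:collisions}, these give as many vectors $a$ with $J(u(a)+a)=0$. However, for each $a\neq0$ the polynomial $t\mapsto J(u(a)+ta)$ has degree $d$. So there are at most $d(q-1)/(r-1)$ such vectors, a contradiction.

\medskip\noindent\emph{Step 3: only one critical point lies over a general $y\in\Sigma$.}
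Every component of $\{J=0\}$ that dominates $\Sigma$ has ramification index and residue degree at most $2^d<p$. It is therefore tamely ramified and generically \'etale over $\Sigma$. So the image of $dF_z$ is the tangent space $T_y\Sigma$ for every critical point $z$ over $y$.

Let $u\in C$ lie over $y$. Then $T_y\Sigma=b(u)^\perp$, so both $z$ and $u$ are critical points of the polynomial $\langle b(u),F\rangle$. By~\eqref{eq:nondeg}, $z=u$. Hence $C$ is the only ramified divisor over $\Sigma$, and $C\to\Sigma$ is birational. The ramification index is $2$, because $J$ vanishes to order one along $C$.

\medskip\noindent\emph{Step 4: $F$ is proper over a general $y\in\Sigma$.}
Take the closure of the graph of $F$ in $\mathbb P^d\times\mathbb A^d$, and let $S\subset\mathbb A^d$ be the projection of its part at infinity. This is the non-properness set of Jelonek~\cite{Jelonek}. It is closed and has dimension at most $d-1$. It consists of the limits, as $s\to0$, of $F(z(s))$ for arcs $z(s)\in\K((s))^d$ with a pole.

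Suppose that $\Sigma\subseteq S$. Take a general $y\in\Sigma$, so that $y$ lies on no other component of $S$. Take an arc $z(s)=s^{-e}(z_0+O(s))$ with $e\ge1$, $z_0\neq0$ and $F(z(s))\to y$. By~\eqref{eq:taylor},
\[F(z(s)+s^ew)\to y+B(z_0,w)\qquad\text{for all }w\in\K^d.\]
So the affine space $y+B(z_0,\K^d)$ lies in $S$, and hence in $\Sigma$. Then $B(z_0,\K^d)\subseteq T_y\Sigma=b(u)^\perp$, which contradicts~\eqref{eq:nondeg}.

\medskip\noindent\emph{Step 5: monodromy.}
Let $\Gamma\trianglelefteq\Gamma'$ be the geometric and arithmetic monodromy groups of $F$, acting transitively on the geometric generic fibre $\Omega$. By Steps 3 and 4, the inertia group at $\Sigma$ is generated by a transposition.

Call two points of $\Omega$ related if they are equal or if $\Gamma$ contains the transposition that swaps them. This is an equivalence relation, and $\Gamma'$ preserves it. Its classes have a common size $k$ with $2\le k\le2^d$, and $\Gamma$ contains the symmetric group on each class.

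For $j\ge1$, let $X_j$ be the variety of $j$-tuples of distinct noncritical points with the same image. It is \'etale over $\mathbb A^d$. Its geometric components are disjoint and correspond to the orbits of $\Gamma$ on $j$-tuples of distinct elements of $\Omega$. A component is defined over $\F_r$ exactly when its orbit is invariant under $\Gamma'$. If $c_j$ is the number of invariant orbits, then
\[|X_j(\F_r)|=\big(c_j+O_d(r^{-1/2})\big)\,q .\]
By~\eqref{eq:collisions} we have $|X_2(\F_r)|\le q-1$, so $c_2\le1$.

For $j\le k$, the $j$-tuples that lie within one class form a single invariant orbit. For $j=2$ it is the only invariant orbit. Any two coordinates of an invariant orbit of $j$-tuples form an invariant orbit of pairs, so all coordinates lie in one class. Hence $c_j=1$ for $j\le k$, and $c_j=0$ for $j>k$.

\medskip\noindent\emph{Step 6: counting.}
Let $N'(y)\le2^d$ be the number of rational noncritical points over $y$. It differs from $N(y)$ for at most $dr^{d-1}$ values $y$, and
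\[\sum_yN'(y)(N'(y)-1)\cdots(N'(y)-j+1)=|X_j(\F_r)|.\]
The $j$-th factorial moment of the distribution $\pi_k$ is also $1$ for $j\le k$ and $0$ for $j>k$. Inclusion--exclusion, which here has at most $2^d+1$ terms, completes the proof.
\end{proof}

\begin{remark}
For each $Q$, almost all linear terms $L$ satisfy the rank hypothesis. Fix $a\neq0$. The map $L\mapsto dF_{u(a)}$ is a linear projection onto the space of linear maps that vanish at $a$. So $dF_{u(a)}$ has rank $d-1$ for a proportion $\prod_{i=2}^d(1-r^{-i})\ge1-\frac1{r(r-1)}$ of all $L$.
\end{remark}

For the equivalence class of $x^2$, no hypothesis is needed.

\begin{corollary}
Let $F$ be equivalent to $x^2$ on $\F_{p^n}$. Then there is an integer $k$ with $2\le k\le 2^n$ such that $|\{y\colon N(y)=i\}|=\big(\pi_k(i)+O_n(p^{-1/2})\big)q$ for every $i\ge0$.
\end{corollary}
\begin{proof}
We may assume that $p$ is large in terms of $n$, and that $F(x)=x^2+L(x)$ with $L$ additive. Let $\F_r$ be the largest subfield over which $L$ is linear, and write $q=r^d$ and $L(x)=\sum_{i<d}l_ix^{r^i}$. The indices $i$ with $l_i\ne0$ generate $\mathbb Z/d\mathbb Z$. So the Dickson matrix $D=(l_{j-i}^{r^i})_{i,j}$ has a strongly connected digraph.

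In the coordinates $x_i=x^{r^i}$ we have $J=\det(\diag(2x_0,\dots,2x_{d-1})+D)$. Over any field, the determinant of $\diag(X_0,\dots,X_{d-1})+D$ is an irreducible polynomial when the digraph of $D$ is strongly connected~\cite{Schneider}. So $J$ is absolutely irreducible. By the Lang--Weil estimate, $\{J=0\}$ has a smooth rational point. The Jacobian matrix has rank $d-1$ there, and Theorem~\ref{thm:distribution} applies.
\end{proof}

\section{Conclusion and open problems}\label{sec:conclusion}
The upper bound of Theorem~\ref{thm:known} never gives the correct order for the number of omitted values. We improved it by a power of $q$ in odd dimension and for all known planar functions. For quadratic planar functions of bounded dimension we found the correct order. The following questions remain open.
\begin{enumerate}
\item Is there a constant $c>0$ with $\Delta(F)\ge cq$ for all planar functions? We cannot prove this even for $x^2+L(x)$ in characteristic three. Necessarily $c\le1/3$, since $x^3-x^2$ omits exactly $q/3$ elements of $\F_{3^n}$.
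\item Does $\Delta(F)\ge cq^{2/3}$ hold for all planar functions in even dimension? By Theorem~\ref{thm:dichotomy}, it would suffice to exclude a preimage of size $(1-o(1))\sqrt q$.
\item Can the rank hypothesis be removed from Theorem~\ref{thm:distribution}? Which integers $k$ occur?
\item For even $n$, how fast must $\Delta(F)/p^{n/2}$ grow with $m-n/2$? For odd $n$ the growth is exponential by Theorem~\ref{thm:odd}.
\end{enumerate}

\end{document}
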